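\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Weil classes and decomposable abelian varieties]{Weil Classes and Decomposable Abelian Varieties\\ of Any Even Dimension}
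\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a general abelian variety of dimension $n\geq2$. We determine the codimension $n$ Hodge classes on $J\times J$ that deform in a family of Weil type. Their Zariski closure is an arithmetically Cohen--Macaulay fourfold of degree $(n-1)(5n-7)$, and we find its ideal and its singular locus. For $n=2$ it is van Geemen's cubic. For $n\geq3$ the family is always unique. We also compute the Hodge locus of every Hodge class on $J\times J$. Finally, for a codimension $n$ Hodge class on an arbitrary abelian $2n$-fold, we find all families of Weil type in which it deforms.
\end{abstract}

\maketitle

\section{Introduction}

According to the Hodge conjecture, every class in $B^p(X):=H^{2p}(X,\Q)\cap H^{p,p}(X)$, for $X$ smooth and projective, is a rational combination of classes of subvarieties. Abelian varieties of Weil type are a basic test case. They have dimension $2n$, carry an action of an imaginary quadratic field, and move in families of dimension $n^2$. For $n\geq2$ the very general member has exceptional Hodge classes in codimension $n$, that is, classes which are not polynomials in divisor classes.

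One way to find cycles with these classes is to start on a decomposable member. Schoen \cite{Sch} deformed a reducible surface in the square of the Jacobian of a genus two curve. Markman \cite{Ma1,Ma2} deformed sheaves on the product of an abelian variety with its dual. He proved that Weil classes are algebraic on sixfolds of discriminant $-1$, and deduced the Hodge conjecture for abelian fourfolds. The algebraicity of Weil classes on split eightfolds is the subject of the recent preprint \cite{OAI}.

Van Geemen \cite{vG} asked which classes in $B^n(J\times J)$, for a general abelian $n$-fold $J$, remain Hodge classes in a family of Weil type. For $n=2$ he showed that their closure is a determinantal cubic fourfold, and that a smooth point of this cubic deforms in at most one family \cite[Theorems 4.2 and 4.6]{vG}. For $n>2$ he suggested that the family is unique, and he left open the description of the variety $Z_n$ of these classes.

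In this paper we settle both questions. To a class $c$ we attach an explicit matrix $M_c$ with three columns, linear in $c$. The families of Weil type in which $c$ deforms correspond to the ample rays in the kernel of $M_c$, and for $n\geq3$ and $c\neq0$ there is at most one (Theorem~\ref{thmsum}). The variety $Z_n$ is the locus where $M_c$ drops rank. It is a projectively normal fourfold of degree $(n-1)(5n-7)$ with rational singularities. Its ideal is generated by the maximal minors of $M_c$ and by explicit quadrics, and for $n\geq3$ its singular locus is a rational normal curve (Theorem~\ref{thmz}).

In Section~\ref{loci} we drop the requirement that the deformation be of Weil type, and compute the Hodge locus of any Hodge class on $J\times J$. It follows that, in any codimension, the families of Weil type account for all polarized deformations in which such a class becomes exceptional.

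In Section~\ref{arbitrary} we drop all assumptions on the abelian variety. We give a criterion for a class to deform in a family of Weil type, and we find all such families. Apart from powers of the polarization and pure Weil classes, only Cayley classes on fourfolds can deform in more than one family. Cayley classes were studied by Mu\~noz \cite{Mu} and Markman \cite{Ma1}, see also \cite{OG,vGspin}. Section~\ref{cycles} applies the results to analogues of Schoen's cycle. Our results concern cohomology classes, and we prove no new case of the Hodge conjecture.

\section{Hodge classes on abelian varieties of Weil type}

Throughout, $n\geq2$. For a complex torus $A$, an endomorphism $\xi$ of $H^1(A,\C)$ acts as a derivation on $H^*(A,\C)=\wedge^*H^1(A,\C)$. We write this action as $\xi\cdot c$. Endomorphisms of $A$ are identified with their pull-backs on $H^1$.

\subsection{Weil structures}

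\begin{Definition}
Let $A$ be an abelian variety of dimension $2n$. A \emph{Weil structure} on $A$ is a pair $(K,\omega)$ as follows. First, $K\subset\End_\Q(A)$ is an imaginary quadratic field whose eigenspaces $V_+,V_-\subset H^1(A,\C)$ both have $h^{1,0}=h^{0,1}=n$. Second, $\omega\in B^1(A)$ is an ample class, taken up to positive rational multiples, with $k^*\omega=\Nm(k)\omega$ for all $k\in K$. The last condition means that $\omega\in V_+\otimes V_-$.
\end{Definition}

The space of Weil classes $W_K\subset B^n(A)$ is defined by $W_K\otimes\C=\wedge^{2n}V_+\oplus\wedge^{2n}V_-$. The two components of a non-zero Weil class are complex conjugate, so both are non-zero. We put
\[
B_{K,\omega}:=\Q\omega^n\oplus W_K .
\]

\subsection{Families of Weil type}\label{families}

Let $\fs_{K,\omega}$ be the Lie algebra of endomorphisms of $H^1(A,\C)$ which preserve $V_+$ and $V_-$, have trace zero on both, and annihilate $\omega$. It is isomorphic to $\mathfrak{sl}(V_+)$, and $V_-\cong V_+^*$ is not isomorphic to $V_+$. So its commutant in $\End(H^1(A,\Q))$ is $K$.

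Varying the complex structure while keeping $K$ and $\omega$ gives a connected family of dimension $n^2$, the \emph{family of Weil type} of $(K,\omega)$. The Hodge classes on its very general member are the rational classes annihilated by $\fs_{K,\omega}$. These are $\Q\omega^p$ in codimension $p\neq n$, and $B_{K,\omega}$ in codimension $n$ (\cite{Weil}, see \cite[Theorems 6.11 and 6.12]{hcav}). Thus $c\in B^n(A)$ remains a Hodge class on the whole family exactly when $c\in B_{K,\omega}$. We then say that $c$ \emph{deforms} in this family.

\subsection{Hodge loci}

The complex structures on $H_1(A,\R)$ form a complex manifold. A chart centered at $A$ sends a small $\xi\in\Hom(H^{1,0},H^{0,1})$ to the torus whose space of holomorphic one-forms is $(1+\xi)H^{1,0}$. We extend $\xi$ by zero on $H^{0,1}$. The \emph{Hodge locus} of $c\in B^p(A)$ is the set of complex structures for which $c$ is a Hodge class. The following fact is standard.

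\begin{Lemma}\label{linear}
In this chart the Hodge locus of $c$ is the linear space
\[
T_c:=\{\xi\in\Hom(H^{1,0},H^{0,1}):\ \xi\cdot c=0\}.
\]
In particular, intersections of Hodge loci are complex submanifolds.
\end{Lemma}

\begin{proof}
The Hodge filtration at $\xi$ is $\exp(\xi)F^\bullet$. So the rational class $c$ is a Hodge class at $\xi$ iff $\exp(-\xi)c\in F^p$. The $k$-th term of the exponential series has type $(p-k,p+k)$, hence this holds iff $\xi\cdot c=0$.
\end{proof}

\section{Weil classes for decomposable abelian varieties}

\subsection{The Hodge classes on $J^2$}

Let $(J,\omega_J)$ be a polarized abelian $n$-fold and let $V=H^1(J,\Q)$. We assume that $J$ is general, meaning that its Hodge group is ${\rm Sp}(V)$. Then $H^1(J^2,\Q)=V\otimes U$, where $U=\Q e_1\oplus\Q e_2$, and the endomorphisms of $J^2$ act through $\End(U)$.

Let $\omega_1,\omega_2$ be the pull-backs of $\omega_J$ along the projections, and let $\omega_1+\omega_\sigma+\omega_2$ be its pull-back along the addition map. By \cite[Propositions 3.1 and 3.2]{vG} (see also \cite{DELV}) there are ${\rm GL}(U)$-equivariant identifications
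\[
B^1(J^2)=S^2U,\qquad B^p(J^2)=S^pB^1(J^2)\quad(p\leq n),
\]
with $\omega_1=e_1^2$, $\omega_\sigma=2e_1e_2$ and $\omega_2=e_2^2$. We put $E:=B^1(J^2)\otimes\C$. For $z=z_1\omega_1+z_\sigma\omega_\sigma+z_2\omega_2\in E$ we define
\[
q(z):=z_1z_2-z_\sigma^2,\qquad
\hat z:=\begin{pmatrix}-z_\sigma&z_1\\-z_2&z_\sigma\end{pmatrix}.
\]
A rational class $z$ is ample up to sign iff $q(z)>0$.

The map $z\mapsto\hat z$ is an ${\rm SL}(U)$-equivariant isomorphism $E\to\mathfrak{sl}(U_\C)$, which sends a square $e^2$ to $\det(e,\cdot)\,e$. One has $\hat z^2=-q(z)$. Let $(\,,)$ be the symmetric bilinear form with $(z,z)=q(z)$, and define $z\times v$ by
\begin{equation}\label{quat}
\hat z\hat v=-(z,v)+\widehat{z\times v}.
\end{equation}
By equivariance, $\hat z$ acts on $E$ as $\hat z\cdot v=2\,z\times v$. We fix an orthonormal basis $x_1,x_2,x_3$ of $E$ with $x_3=x_1\times x_2$. In this basis \eqref{quat} is the multiplication of pure quaternions, and $\times$ is the usual vector product.

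\subsection{The Weil structures on $J^2$}\label{weilJJ}

If $q(z)\neq0$, let $\omega_+,\omega_-$ span the two isotropic lines in $z^\perp$. Then $z,\omega_+,\omega_-$ span the three eigenlines of $v\mapsto z\times v$.

Each imaginary quadratic subfield of $\End(U)$ is of the form
\[
K_z:=\Q[\hat z]\cong\Q\big(\sqrt{-q(z)}\big)
\]
for an ample class $z$, unique up to positive multiples. By \cite[Lemma 3.3]{vG}, the Weil structures on $J^2$ are exactly the pairs $(K_z,z)$, and
\begin{equation}\label{span}
B_{K_z,z}\otimes\C=\langle z^n,\omega_+^n,\omega_-^n\rangle .
\end{equation}

\subsection{The matrices $M_c$ and $N_c$}

We view $c\in S^nE$ as a polynomial in $x_1,x_2,x_3$. For $z\in E$ let $\partial_z$ be the derivation with $\partial_zv=(z,v)$ for $v\in E$, and let $\partial_i=\partial_{x_i}$. The gradient $\nabla c=\sum\partial_ic\otimes x_i$ and the Laplacian $\Delta=\sum\partial_i^2$ depend only on $q$, so they are defined over $\Q$.

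\begin{Definition}
For $c\in S^nE$ let
\[
M_c\colon\ E\longrightarrow S^{n-2}E\otimes E,\qquad M_c(z):=\Delta c\otimes z-\nabla\partial_zc,
\]
and let $N_c:=\nabla\Delta c\in S^{n-3}E\otimes E$. In monomial bases these give matrices $M$ and $N$ of linear forms in $c$, of sizes $3\binom n2\times3$ and $3\times\binom{n-1}2$. For $n=2$ the matrix $N$ is empty.
\end{Definition}

On $n$-th powers one finds
\begin{equation}\label{powers}
\begin{split}
M_{v^n}(z)&=n(n-1)\,v^{n-2}\otimes\big(q(v)z-(v,z)v\big)=n(n-1)\,v^{n-2}\otimes\big(v\times(z\times v)\big),\\
N_{v^n}&=n(n-1)(n-2)\,q(v)\,v^{n-3}\otimes v.
\end{split}
\end{equation}
These formulas have a geometric meaning on the plane $\PP E$ of lines in $E$. Let $\chi_z$ be the vector field on $\PP E$ induced by $v\mapsto z\times v$, and let $\chi_i=\chi_{x_i}$. We identify a linear form $\lambda$ on $S^nE$ with the section $v\mapsto\lambda(v^n)$ of $\cO(n)$.

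\begin{Lemma}\label{rows}
The span of the rows of $M$ consists of the vectors
\[
\big(\alpha(\chi_1),\alpha(\chi_2),\alpha(\chi_3)\big),\qquad \alpha\in H^0(\PP E,\Omega^1(n)).
\]
The span of the columns of $N$ consists of the vectors
\[
\big(\beta(\chi_2,\chi_3),\beta(\chi_3,\chi_1),\beta(\chi_1,\chi_2)\big),\qquad \beta\in H^0(\PP E,\Omega^2(n)).
\]
\end{Lemma}

\begin{proof}
The sections of $\Omega^1(n)$ are the forms $\alpha_v(y)=(g(v),v\times y)$, where $g\colon E\to E$ is homogeneous of degree $n-2$. Thus $\alpha(\chi_z)=(g(v),v\times(z\times v))$. The sections of $\Omega^2(n)$ are the forms $\beta_v(y,y')=h(v)(v,y\times y')$, where $h$ is homogeneous of degree $n-3$. Since $(x_2\times v)\times(x_3\times v)=(x_1,v)v$, we get $\beta(\chi_2,\chi_3)=h(v)q(v)(x_1,v)$, and likewise after cyclic permutations. Now compare with \eqref{powers}.
\end{proof}

So $M$ is a submatrix of one of the vector bundle flattenings of \cite{LO}. The zero scheme $\Gamma_z$ of $\chi_z$ is the eigenscheme of $v\mapsto z\times v$, as studied in \cite{AEKP}.

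\begin{Proposition}\label{Bz}
For every non-zero $z\in E$, the space $B_z:=\{c\in S^nE: M_c(z)=0\}$ has dimension three and is dual to $H^0(\cO_{\Gamma_z}(n))$. If $q(z)\neq0$, then $B_z=\langle z^n,\omega_+^n,\omega_-^n\rangle$.
\end{Proposition}

\begin{proof}
The map $v\mapsto z\times v$ has three distinct eigenvalues if $q(z)\neq0$, and it is nilpotent of rank two if $q(z)=0$. In both cases $\Gamma_z$ is finite. Hence the Koszul complex of $\chi_z$ resolves $\cO_{\Gamma_z}$. By Bott's vanishing theorem, $H^j(\PP E,\Omega^i(n))=0$ for $j>0$. So we have an exact sequence
\begin{equation}\label{koszul}
0\to H^0(\Omega^2(n))\to H^0(\Omega^1(n))\xrightarrow{\ \chi_z\ }H^0(\cO(n))\to H^0(\cO_{\Gamma_z}(n))\to0 .
\end{equation}
By Lemma~\ref{rows}, $B_z$ is the annihilator of the image of $H^0(\Omega^1(n))$. It is thus dual to the last term, which has dimension $\binom{n+2}2-(n^2-1)+\binom{n-1}2=3$. If $q(z)\neq0$, the three independent classes $z^n,\omega_+^n,\omega_-^n$ lie in $B_z$ by \eqref{powers}.
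\end{proof}

\section{The Hodge classes of $(J^2,K)$ for any $n=\dim J$}

\subsection{Intersections of the planes $\PP B_z$}

For $n=2$ one has $M_c=\operatorname{tr}(H)\,{\rm Id}-H$, where $H$ is the Hessian matrix of $c$. So $c\mapsto M_c$ is an isomorphism from $S^2E$ onto the space of symmetric $3\times3$ matrices. The classes lying in more than one plane $\PP B_z$ are those of rank one, and they form a Veronese surface, as found in \cite{vG}.

For $n\geq3$ this surface is replaced by the rational normal curve of degree $2n$
\[
C_{2n}:=\{[v^n]:\ v\neq0,\ q(v)=0\}\subset\PP S^nE .
\]

\begin{Proposition}\label{kernel}
Let $n\geq3$ and $0\neq c\in S^nE$. Then $\dim\ker M_c\geq2$ if and only if $[c]=[v^n]\in C_{2n}$. In that case $\ker M_c=v^\perp$.
\end{Proposition}

\begin{proof}
If $q(v)=0$, then $\ker M_{v^n}=v^\perp$ by \eqref{powers}. Conversely, a kernel of dimension at least two contains non-isotropic vectors $z,z'$ which are not proportional. By Proposition~\ref{Bz},
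\[
c=az^n+w=a'z'^{\,n}+w',\qquad w\in\langle\omega_+^n,\omega_-^n\rangle,\quad w'\in\langle\omega_+'^{\,n},\omega_-'^{\,n}\rangle.
\]
Applying $\Delta$ gives $aq(z)z^{n-2}=a'q(z')z'^{\,n-2}$. As $n\geq3$, this forces $a=a'=0$. So $[c]$ lies on two distinct secant lines of $C_{2n}$. Any four distinct points of $C_{2n}$ are linearly independent, hence these lines can meet only on the curve.
\end{proof}

\subsection{The union $Z_n$ of the planes of Hodge classes}

Let $Z_n\subset\PP S^nE$ be the Zariski closure of the set of non-zero classes in $B^n(J^2)$ that deform in a family of Weil type. The planes $\PP B_z$ form a projective bundle which maps onto $Z_n$. We obtain the equations from a Koszul complex, in the spirit of Kempf's method (see \cite{Wey}).

\begin{Theorem}\label{thmz}
Let $n\geq2$.
\begin{enumerate}
\item One has $Z_n=\{[c]:\operatorname{rank}M_c\leq2\}$. It is an irreducible fourfold, and it has a resolution of singularities which is a $\PP^2$-bundle over $\PP^2$.
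\item The homogeneous ideal of $Z_n$ is generated by the $3\times3$ minors of $M$ and the entries of the product $MN$.
\item The affine cone over $Z_n$ is normal and Cohen--Macaulay, with rational singularities. Its coordinate ring has Hilbert series
\[
\frac{1+\big(\binom{n+2}2-5\big)t+\binom{3n-4}2t^2}{(1-t)^5},\qquad\text{so}\quad\deg Z_n=(n-1)(5n-7).
\]
\item The singular locus of $Z_n$ is $\{[c]:\operatorname{rank}M_c=1\}$. It is a Veronese surface for $n=2$, and it is the curve $C_{2n}$ for $n\geq3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
\emph{The resolution.} Let $P$ be a copy of $\PP E$ with coordinate $z$, and let
\[
\widetilde Z:=\{([z],[c])\in P\times\PP S^nE:\ M_c(z)=0\}.
\]
By Proposition~\ref{Bz} this is a $\PP^2$-bundle over $P$. The ample rational classes are Zariski dense in $P$. So by \eqref{span} the second projection $\pi$ maps $\widetilde Z$ onto $Z_n$. The fiber of $\pi$ over $[c]$ is $\PP(\ker M_c)$. For general $[c]\in Z_n$ this is a point, by Proposition~\ref{kernel} or, for $n=2$, by the description preceding it. Hence $\pi$ is birational, which proves (1).

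Let $\cF$ be the rank three bundle on $P$ with fibers $B_z^*$. Then $H^j(\widetilde Z,\pi^*\cO(k))=H^j(P,S^k\cF)$ for $k\geq0$. Let $S=\bigoplus S_k$ be the ring of polynomial functions on $S^nE$. The degree $k$ part of the ideal of $Z_n$ is the kernel of the restriction map
\[
r_k\colon\ S_k\longrightarrow H^0(P,S^k\cF).
\]

\emph{A Koszul complex.} Fix $k\geq1$. Let $X=(\PP E)^k$ and $L=\cO(n,\dots,n)$, so that $H^0(X,L)=S_1^{\otimes k}$. Taking the vector field $\chi_z$ on each factor defines a map $\chi\colon E\otimes\cO_X\to T_X$. It sends the tautological section $s_0$ of $E\otimes\cO_P(1)$ to a section $s$ of $\cO_P(1)\boxtimes T_X$ on $P\times X$.

The zero scheme of $s$ is the $k$-fold fiber product over $P$ of the family of the schemes $\Gamma_z$. It is finite over $P$. By Proposition~\ref{Bz}, the direct image on $P$ of the restriction of $L$ to this scheme is $\cF^{\otimes k}$. Its codimension is $2k$, the rank of $T_X$, so the Koszul complex of $s$ is a resolution.

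By Bott's theorem and the K\"unneth formula, $\Omega^i_X\otimes L$ has no higher cohomology. Tensoring the Koszul complex with $L$ thus gives a spectral sequence
\[
E_1^{-i,j}=H^j(P,\cO(-i))\otimes H^0(X,\Omega_X^i\otimes L)\ \Longrightarrow\ H^{j-i}(P,\cF^{\otimes k}).
\]
Its non-zero terms have either $i=j=0$, or $j=2$ and $i\geq3$. Therefore $H^j(P,\cF^{\otimes k})=0$ for $j>0$. Moreover, since $H^2(P,\cO(-3))\cong\C$, there is an exact sequence
\begin{equation}\label{present}
H^0(X,\Omega^3_X\otimes L)\xrightarrow{\ d_3\ }S_1^{\otimes k}\longrightarrow H^0(P,\cF^{\otimes k})\longrightarrow0 .
\end{equation}

To identify $d_3$, consider the maps $\Omega^i_X\to\wedge^iE^*\otimes\cO_X$ transposed to $\wedge^i\chi$. They define a morphism from the Koszul complex of $s$ to that of $s_0$, which is the identity in degree zero. The second complex is pulled back from $P$, and it is exact because $s_0$ has no zeros. So in its spectral sequence, after tensoring with $L$, the differential $d_3$ is the tensor product of an isomorphism $\wedge^3E^*\otimes H^2(\cO(-3))\to\C$ with the identity of $H^0(L)$. By functoriality, the map $d_3$ in \eqref{present} is, up to a non-zero scalar, evaluation on the three vector fields $\chi(x_1),\chi(x_2),\chi(x_3)$.

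\emph{The ideal.} Take coinvariants of the symmetric group in \eqref{present}. We find that $r_k$ is surjective, and that its kernel is the image of the composition of $d_3$ with the multiplication $S_1^{\otimes k}\to S_k$. By the K\"unneth formula, $H^0(\Omega_X^3\otimes L)$ is spanned by the permutations of the forms
\[
\alpha_1\boxtimes\alpha_2\boxtimes\alpha_3\boxtimes\lambda_4\boxtimes\dots\boxtimes\lambda_k
\qquad\text{and}\qquad
\alpha\boxtimes\beta\boxtimes\lambda_3\boxtimes\dots\boxtimes\lambda_k ,
\]
with $\alpha,\alpha_i\in H^0(\Omega^1(n))$, $\beta\in H^0(\Omega^2(n))$ and $\lambda_i\in S_1$. Their images in $S_k$ are
\begin{gather*}
\det\big(\alpha_i(\chi_j)\big)\,\lambda_4\cdots\lambda_k,\\
\big(\alpha(\chi_1)\beta(\chi_2,\chi_3)+\alpha(\chi_2)\beta(\chi_3,\chi_1)+\alpha(\chi_3)\beta(\chi_1,\chi_2)\big)\,\lambda_3\cdots\lambda_k,
\end{gather*}
where all products are taken in $S$. Together with Lemma~\ref{rows} this proves (2).

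\emph{The coordinate ring.} We have shown that the coordinate ring of the cone over $Z_n$ is $\bigoplus_kH^0(S^k\cF)$. The summands $S^k\cF$ of $\cF^{\otimes k}$ have no higher cohomology. The total space $Y$ of $\cF^*$ is smooth, it is proper and birational over the cone, and $H^j(Y,\cO_Y)=\bigoplus_kH^j(S^k\cF)$. Hence the cone is normal with rational singularities, and therefore Cohen--Macaulay \cite[Theorem 5.10]{KM}.

Let $f(k)$ be the Euler characteristic of $\pi^*\cO(k)$. This is a polynomial of degree four. It equals the Hilbert function for $k\geq0$, and $f(-1)=f(-2)=0$ because $\widetilde Z$ is a $\PP^2$-bundle. Since the fifth differences of $f$ vanish,
\[
(1-t)^5\sum_{k\geq0}f(k)t^k=1+(f(1)-5)t+f(-3)t^2 .
\]
By (2), $f(1)=\binom{n+2}2$. As $z$ varies, \eqref{koszul} becomes the exact sequence
\[
0\to\cO_P(-2)^{\binom{n-1}2}\to\cO_P(-1)^{n^2-1}\to\cO_P^{\binom{n+2}2}\to\cF\to0,
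\]
so $\det\cF=\cO_P(3n-3)$. The only non-zero direct image of $\pi^*\cO(-3)$ on $P$ is the second one, which is $\det\cF^*$. Hence $f(-3)=h^2(\cO_P(3-3n))=\binom{3n-4}2$. The degree is the value of the numerator at $t=1$, which is $5n^2-12n+7$. This proves (3).

\emph{The singular locus.} For $n=2$, statement (4) is the classical description of the singular locus of the symmetric determinant. Let $n\geq3$. Over $Z_n-C_{2n}$ the map $\pi$ is proper and bijective, so it is an isomorphism by normality. Over $C_{2n}$ its fibers are lines, by Proposition~\ref{kernel}. So the exceptional locus of $\pi$ is a surface. A proper birational morphism onto a smooth variety has an exceptional locus of pure codimension one. Hence $Z_n$ is singular at each point of $C_{2n}$.
\end{proof}

\subsection{Finding $K$}

Not every rational point of $Z_n$ deforms in a family of Weil type. For rational $c$ the map $M_c$ is defined over $\Q$, and its kernel decides the question.

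\begin{Theorem}\label{thmsum}
Let $0\neq c\in B^n(J^2)$. The families of Weil type in which $c$ deforms correspond bijectively to the rays of ample classes $z\in\ker M_c$. The family given by $z$ has polarization $z$ and field $K_z\cong\Q(\sqrt{-q(z)})$.

If $n\geq3$, there is at most one such family. It exists if and only if $M_c$ has rank two and $q(z)>0$ for a rational generator $z$ of the kernel.

If $n=2$, the same holds unless $M_c$ has rank one. In that case there are infinitely many families if $q$ is indefinite on the rational plane $\ker M_c$, and there are none otherwise.
\end{Theorem}

\begin{proof}
The first statement follows from Section~\ref{weilJJ} and Proposition~\ref{Bz}. The map $M_c$ is never zero. Suppose that $n\geq3$ and that $M_c$ has rank one. By Proposition~\ref{kernel}, $q$ is degenerate on the plane $\ker M_c$. Since $q$ has signature $(1,2)$, a rational plane contains a class with $q(z)>0$ only if $q$ has signature $(1,1)$ on it. So $\ker M_c$ contains no ample class. On the other hand, a rational plane of signature $(1,1)$ contains infinitely many ample rays. This gives the statement for $n=2$.
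\end{proof}

\section{The Hodge loci of the classes on $J^2$}\label{loci}

\subsection{Deformations to complex tori}

Choose bases $a_i$ of $V^{1,0}$ and $b_i$ of $V^{0,1}$ with $\omega_J=\sum a_i\wedge b_i$. Then
\[
\Hom\big(H^{1,0}(J^2),H^{0,1}(J^2)\big)=(\Sym_n\oplus\Alt_n)\otimes\End(U_\C),
\]
where $\Sym_n$ and $\Alt_n$ consist of the maps $V^{1,0}\to V^{0,1}$ with symmetric and with alternating matrix. We write the elements of $\End(U_\C)$ as $t+\hat z$, with $t\in\C$ and $z\in E$.

For $c\in B^p(J^2)$ with $1\le p\le n$, let $E_c$ be the smallest subspace of $E$ with $c\in S^pE_c$. It is defined over $\Q$, and it is also the smallest subspace with $\nabla c\in S^{p-1}E\otimes E_c$.

\begin{Theorem}\label{thmloci}
Let $c\in B^p(J^2)$ with $1\leq p\leq n$. Then
\[
T_c=(\Sym_n\otimes\,\mathfrak a_c)\oplus(\Alt_n\otimes\,\mathfrak b_c),
\]
where $\mathfrak a_c=\{t+\hat z:\ z\perp E_c\}$ and
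\[
\mathfrak b_c=\begin{cases}
\{t+\hat z:\ tv+z\times v=0\ \text{ for all }v\in E_c\}&\text{if }p<n,\\
\{t+\hat z:\ t\,\Delta c=0\ \text{ and }\ M_c(z)=0\}&\text{if }p=n.
\end{cases}
\]
\end{Theorem}

\begin{proof}
The subgroup ${\rm GL}(V^{1,0})$ of ${\rm Sp}(V_\C)$ fixes $c$, so it preserves $T_c$. Its representations $\Sym_n$ and $\Alt_n$ are irreducible and not isomorphic. Hence $T_c$ has the stated form for some subspaces $\mathfrak a_c,\mathfrak b_c$. To compute these it suffices to test one non-zero matrix of each kind.

For $e\in U_\C$ write $a_i(e)=a_i\otimes e$ and $b_i(e)=b_i\otimes e$, and let $H_i$ be the four-dimensional space spanned by these forms. Each $v\in E$ is a sum of two-forms $v^{(i)}\in\wedge^2H_i$, where $(e^2)^{(i)}=a_i(e)\wedge b_i(e)$. We will use the following fact.
\begin{itemize}
\item[$(*)$] If $j\leq n-r$, the projection of $S^jE$ to $\wedge^{2j}(H_{r+1}\oplus\dots\oplus H_n)$ is injective.
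\end{itemize}
Indeed, each map $v\mapsto v^{(i)}$ is injective, and the component of a polynomial in $\wedge^2H_{r+1}\otimes\dots\otimes\wedge^2H_{r+j}$ is its full polarization. We also put $\eta=b_1(e_1)\wedge b_1(e_2)$ and $u=t+\hat z$.

\emph{Symmetric matrices.} Let $\xi=X\otimes u$, where $Xa_1=b_1$ and $Xa_i=0$ for $i>1$. Then
\[
\xi\cdot e^2=b_1(ue)\wedge b_1(e)=\det(ue,e)\,\eta=2(z,e^2)\,\eta.
\]
The squares span $E$, so $\xi\cdot c=2\eta\wedge\partial_zc$. By $(*)$ with $r=1$, this vanishes iff $\partial_zc=0$, that is, iff $z\perp E_c$.

\emph{Alternating matrices.} Let $\xi=X\otimes u$, where $Xa_1=-b_2$, $Xa_2=b_1$ and $Xa_i=0$ for $i>2$. Define an injective linear map $\tau\colon E\to H_1\otimes H_2$ by $\tau(e^2)=b_1(e)\wedge b_2(e)$. Then
\[
\xi\cdot e^2=b_1(e)\wedge b_2(ue)+b_1(ue)\wedge b_2(e)=\tau(u\cdot e^2),
\]
so $\xi\cdot v=2\tau(tv+z\times v)$ for all $v\in E$. For $G=\sum g_k\otimes x_k\in S^{p-1}E\otimes E$ put $\mu(G)=\sum g_k\wedge\tau(x_k)$. We obtain
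\begin{equation}\label{obstruction}
\xi\cdot c=2\mu(t\nabla c+z\times\nabla c).
\end{equation}
If $p<n$, then $\mu$ is injective by $(*)$ with $r=2$. This gives the formula for $\mathfrak b_c$.

Let $p=n$. We claim that $\mu(G)=0$ iff $\dv G=0$ and $\curl G=0$. For $e,f\in U_\C$ we have
\[
(e^2)^{(1)}\wedge\tau(f^2)=\det(e,f)\,a_1(e)\wedge\eta\wedge b_2(f),\qquad
\widehat{e^2}\,\widehat{f^2}=\det(e,f)\det(f,\cdot)\,e .
\]
So the injective linear map $\End(U_\C)\to\wedge^3H_1\otimes H_2$ given by $\det(f,\cdot)\,e\mapsto a_1(e)\wedge\eta\wedge b_2(f)$ sends $\hat x_j\hat x_k$ to $x_j^{(1)}\wedge\tau(x_k)$. The part of $\mu(G)$ of degree three in $H_1$ and degree one in $H_2$ is
\[
\sum_{j,k}x_j^{(1)}\wedge\tau(x_k)\wedge(\partial_jg_k)',
\]
where the prime denotes the projection to $\wedge^*(H_3\oplus\dots\oplus H_n)$. The polynomials $\partial_jg_k$ have degree $n-2$. Hence $\mu(G)=0$ implies, by $(*)$ and \eqref{quat},
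\[
0=\sum_{j,k}\partial_jg_k\otimes\hat x_j\hat x_k=-\dv G+\widehat{\curl G}.
\]
So the divergence and the curl both vanish.

Conversely, if both vanish, then $G$ is the gradient of a harmonic polynomial of degree $n$. These polynomials are spanned by the $v^n$ with $q(v)=0$, that is, with $v=e^2$. For such $v$ the form $\mu(\nabla v^n)=nv^{n-1}\wedge\tau(v)$ has degree $n+1$ in the $n$ one-forms $b_i(e)$, so it is zero. This proves the claim.

Finally, $G=t\nabla c+z\times\nabla c$ has $\dv G=t\Delta c$ and $\curl G=\Delta c\otimes z-\nabla\partial_zc=M_c(z)$. The theorem now follows from \eqref{obstruction}.
\end{proof}

\begin{Remark}
The theorem also covers codimension $p>n$. For any $2n$-dimensional torus $A$, Poincar\'e duality identifies the Hodge classes in $H^{2p}(A,\Q)$ with those in $H^{4n-2p}(\widehat A,\Q)$, and the dual of $J^2$ is isogenous to $J^2$.
\end{Remark}

\subsection{Exceptional deformations}

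Let $z$ be an ample class on $J^2$ and let $c\in B^p(J^2)$, with $p$ arbitrary. Let $D_{c,z}$ be the connected component through $J^2$ of the locus where both $c$ and $z$ are Hodge classes. Its points are abelian varieties polarized by $z$.

\begin{Corollary}
The class $c$ is exceptional at some point of $D_{c,z}$ if and only if $p=n$, $M_c(z)=0$ and $c\notin\Q z^n$. In that case $D_{c,z}$ is the family of Weil type of $(K_z,z)$.
\end{Corollary}

\begin{proof}
We may assume that $0<p<2n$. Theorem~\ref{thmloci}, applied to $z$, gives $\mathfrak b_z=\C\hat z$. Suppose that $p<n$, or that $p=n$ and $M_c(z)\neq0$. In the second case $\mathfrak b_c\cap\mathfrak b_z=0$. So in both cases the theorem gives $T_c\cap T_z\subset T_v$ for each rational $v\in E_c$. By Lemma~\ref{linear}, $v$ is a Hodge class on a non-empty open subset of the connected manifold $D_{c,z}$, hence on all of it. Thus $c\in S^pE_c$ is everywhere a polynomial in divisor classes.

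If $p>n$, the hard Lefschetz theorem gives $c=z^{2p-2n}c'$ with $c'\in B^{2n-p}(J^2)$ and $D_{c,z}=D_{c',z}$. The previous case applies to $c'$.

In the remaining case $c=az^n+w$ with $w\in W_{K_z}$. If $w=0$, then $c$ is nowhere exceptional. If $w\neq0$, then $c$ is exceptional on the very general member of the family of Weil type. Moreover $E_c$ contains $\omega_\pm$, so $\mathfrak a_c\cap\mathfrak a_z=\C$ and $\dim D_{c,z}=\binom{n+1}2+\binom n2=n^2$. The family is a closed submanifold of $D_{c,z}$ of the same dimension, so the two coincide.
\end{proof}

\section{Arbitrary abelian varieties and the Cayley classes}\label{arbitrary}

\subsection{The annihilator of a Hodge class}

In this section $A$ is any abelian variety of dimension $2n$. For example, it may be a power of an elliptic curve with complex multiplication, a case raised in \cite[Section 7.3]{vG}. For $c\in B^n(A)$ let
\[
\fg_c:=\{\xi\in\mathfrak{gl}(H^1(A,\C)):\ \xi\cdot c=0\}.
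\]
This Lie algebra is defined by linear equations over $\Q$. It contains the complex structure $I$ of $A$, since $I$ acts on $H^{p,q}$ as $i(p-q)$.

\begin{Definition}
A class $c\in B^2(A)$ on an abelian fourfold is a \emph{Cayley class} if $\fg_c\cong\mathfrak{so}_7$ and $H^1(A,\C)$ is its spin representation.
\end{Definition}

The first two cases of the next proposition are classical.

\begin{Proposition}\label{stab}
Let $(K,\omega)$ be a Weil structure on $A$, and let $c=a\omega^n+w\neq0$, with $a\in\Q$ and $w\in W_K$. Exactly one of the following holds.
\begin{enumerate}
\item $w=0$ and $\fg_c=\mathfrak{sp}(\omega)$.
\item $a=0$ and $\fg_c=\mathfrak{sl}(V_+)\oplus\mathfrak{sl}(V_-)$.
\item $aw\neq0$ and $\fg_c=\fs_{K,\omega}$.
\item $n=2$, $aw\neq0$ and $c$ is a Cayley class.
\end{enumerate}
Case {\rm(4)} occurs if and only if $n=2$ and $3w^2=4a^2\omega^4$.
\end{Proposition}

\begin{proof}
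Write $\xi=\xi_0+\xi_++\xi_-$, where $\xi_0$ preserves $V_+$ and $V_-$, and $\xi_\pm\in\Hom(V_\mp,V_\pm)$. Grade $H^{2n}(A,\C)$ by the number of factors from $V_+$. Then $\xi\cdot\omega^n$ has components only in degrees $n-1,n,n+1$, and $\xi\cdot w$ has components only in degrees $0,1,2n-1,2n$.

By hard Lefschetz, $\xi\cdot\omega^n=n\omega^{n-1}\wedge(\xi\cdot\omega)$ vanishes iff $\xi\cdot\omega=0$. If $w\neq0$, the four components of $\xi\cdot w$ vanish iff $\xi_+=\xi_-=0$ and $\xi_0$ has trace zero on $V_+$ and on $V_-$. This gives (1) and (2). If $n\geq3$, the two sets of degrees are disjoint, so $aw\neq0$ implies (3).

Let $n=2$ and $aw\neq0$. Choose bases $e_i$ of $V_+$ and $f_i$ of $V_-$ with $\omega=\sum e_i\wedge f_i$. Write $w=\alpha e+\beta f$, where $e=e_1\wedge\dots\wedge e_4$ and $f=f_1\wedge\dots\wedge f_4$. The components of $\xi\cdot c$ in degrees $0,2,4$ vanish iff $\xi_0\in\fs_{K,\omega}$.

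Let $\xi_+f_j=\sum_iX_{ij}e_i$ and $\xi_-e_j=\sum_iY_{ij}f_i$. Let $*$ be the Hodge star on alternating $4\times4$ matrices, and let $\iota_j$ be the contraction dual to $e_j$. The component of $\xi\cdot c$ in degree three is
\[
2a\,\omega\wedge(\xi_+\cdot\omega)+\alpha\,\xi_-\cdot e=\sum_{j,k}\big(2a\,(*(X-{}^tX))_{jk}+\alpha Y_{kj}\big)\,f_k\wedge\iota_je .
\]
The component in degree one is obtained by exchanging the $e_i$ and the $f_i$, which preserves $\omega^2$. So the remaining equations are
\[
\alpha Y=2a*(X-{}^tX),\qquad \beta X=2a*(Y-{}^tY).
\]
They force $X$ and $Y$ to be alternating. As $*^2=1$, they have a non-zero solution iff $\alpha\beta=16a^2$. If there is none, we are in case (3). Since $w^2=2\alpha\beta\,e\wedge f$ and $\omega^4=24\,e\wedge f$, the condition $\alpha\beta=16a^2$ is equivalent to $3w^2=4a^2\omega^4$. It fails in cases (1) and (2).

If it holds, we rescale the $e_i$ and the $f_i$ so that $c=\frac12(\sum e_i\wedge f_i)^2+8e+\frac12f$. With $e_k=\frac i2{\rm d}z_k$ and $f_k={\rm d}\bar z_k$, this is the standard Cayley form $\frac12\omega_0^2+\operatorname{Re}({\rm d}z_1\wedge\dots\wedge{\rm d}z_4)$ on $\C^4=\R^8$. Its stabilizer in ${\rm GL}_8(\R)$ is ${\rm Spin}(7)$ in the spin representation (\cite{Br}, see also \cite[Section 2]{Mu}). So $c$ is a Cayley class.
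\end{proof}

\subsection{Uniqueness of the family}

\begin{Theorem}\label{thmunique}
Let $A$ be any abelian variety of dimension $2n\geq4$ with a Weil structure $(K,\omega)$. Let $c=a\omega^n+w\in B_{K,\omega}$ be non-zero. If $n=2$, assume that $3w^2\neq4a^2\omega^4$. Then $c$ deforms in the family of a Weil structure $(K',\omega')$ on $A$ if and only if both of the following hold:
\[
a=0\ \text{ or }\ \Q\omega'=\Q\omega,\qquad\qquad w=0\ \text{ or }\ K'=K .
\]
In particular, if $aw\neq0$, the family is unique. It is then the connected component through $A$ of the Hodge locus of $c$ among all complex tori.
\end{Theorem}

\begin{proof}
The conditions are clearly sufficient. Suppose that $c\in B_{K',\omega'}$. In the four cases of Proposition~\ref{stab}, $\fg_c$ has dimension $8n^2+2n$, $8n^2-2$, $4n^2-1$ and $21$. These numbers are distinct, so $c$ falls in the same case for both Weil structures. By assumption this is not case (4).

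In cases (1) and (3), the rational two-forms annihilated by $\fg_c$ form the line $\Q\omega$. In cases (2) and (3), the commutant of $\fg_c$ in $\End(H^1(A,\Q))$ is $K$. The same is true for $\omega'$ and $K'$, so the conditions are necessary.

In case (3), $T_c=\fs_{K,\omega}\cap\Hom(H^{1,0},H^{0,1})\cong\Hom(V_+^{1,0},V_+^{0,1})$ has dimension $n^2$. The last statement follows from Lemma~\ref{linear}.
\end{proof}

\subsection{The Cayley classes}

Let $c$ be a Cayley class. The exterior square of the spin representation is the sum of irreducible representations of dimensions $7$ and $21$. The first one is stable under ${\rm Aut}(\C)$, so it is the complexification of a subspace $\Sigma_c\subset H^2(A,\Q)$. This subspace has a non-degenerate $\fg_c$-invariant rational quadratic form $q_c$, unique up to a scalar, and $\fg_c=\mathfrak{so}(\Sigma_c)\otimes\C$. As $7$ is odd, we may scale $q_c$ so that its determinant is a square.

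The construction of a Weil structure in the next proof is essentially that of Markman and O'Grady (\cite[Section 12]{Ma1}, \cite{OG}, see \cite{vGspin}). The analogous parametrization for compact ${\rm Spin}(7)$ is given in \cite[Section 2.2]{Mu}.

\begin{Proposition}\label{cayley}
Let $c$ be a Cayley class. The map $(K,\omega)\mapsto\omega$ is a bijection from the Weil structures with $c\in B_{K,\omega}$ to the ample rays in $\Sigma_c$, and $K\cong\Q(\sqrt{-q_c(\omega)})$. If there is more than one such structure, then infinitely many non-isomorphic fields occur.
\end{Proposition}

\begin{proof}
Let $\omega\in\Sigma_c$ be ample. The quartic form $y\mapsto y^4$ on $\Sigma_c$ is invariant and does not vanish at $\omega$. So it is a non-zero multiple of $q_c^2$, and $q_c(\omega)\neq0$. The annihilator of $\omega$ in $\fg_c$ is therefore $\mathfrak h=\mathfrak{so}(\omega^\perp)\otimes\C\cong\mathfrak{sl}_4$. Under $\mathfrak h$ the spin representation splits into the two half-spin representations $V_+$ and $V_-\cong V_+^*$. Since $\wedge^2V_\pm$ have no invariants, $\omega\in V_+\otimes V_-$.

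The commutant $K$ of $\mathfrak h$ in $\End(H^1(A,\Q))$ satisfies $K\otimes\C\cong\C^2$. The complex structure $I$ annihilates $c$ and $\omega$, so it lies in $\mathfrak h$. Hence $K\subset\End_\Q(A)$, and $I$ has trace zero on $V_\pm$. If $K\otimes\R$ were $\R^2$, the tangent space of $A$ would be the sum of two complex subspaces on which $\omega$ vanishes. This is impossible for an ample class. So $K$ is imaginary quadratic and $(K,\omega)$ is a Weil structure. As $\fs_{K,\omega}=\mathfrak h$ annihilates $c$, we have $c\in B_{K,\omega}$.

Conversely, let $(K,\omega)$ be any Weil structure with $c\in B_{K,\omega}$. Then $\fs_{K,\omega}\subset\fg_c$. The irreducible summands of $H^2(A,\C)$ under $\fs_{K,\omega}$ have dimensions $1,6,6,15$, so the seven-dimensional submodule $\Sigma_c\otimes\C$ contains $\omega$. Comparing dimensions gives $\fs_{K,\omega}=\mathfrak h$. Thus $K$ is the field constructed above, and the map is bijective.

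The spin representation extends to an isomorphism from the even Clifford algebra $C^+(\Sigma_c)$ to $\End(H^1(A,\Q))$. It is defined over $\Q$ because $\mathfrak{so}(\Sigma_c)$ generates $C^+(\Sigma_c)$. The product of the six vectors of an orthogonal basis of $\omega^\perp$ commutes with $\mathfrak h$ and is not a scalar, so it generates $K$. Its square is $-\det(q_c|_{\omega^\perp})$, which is $-q_c(\omega)$ up to a square.

Finally, suppose that $\Sigma_c$ contains a second ample ray. Then $\omega^\perp\subset\Sigma_c$ contains a Hodge class $y\neq0$. If $q_c(y)=0$, then $(\omega+ty)^4$ is independent of $t$. This gives $\omega^3y=\omega^2y^2=0$, contradicting the Hodge index theorem. So $g(m)=q_c(m\omega+y)=q_c(\omega)m^2+q_c(y)$ is a separable polynomial. It has a simple root modulo infinitely many primes $\ell$. For each of them there are arbitrarily large integers $m$ such that $g(m)$ has $\ell$-adic valuation one. For large $m$ the class $m\omega+y$ is ample, and its field is then ramified at $\ell$.
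\end{proof}

\begin{Remark}
For $n=2$, the space $B_{K,\omega}$ contains a Cayley class iff the discriminant of $(K,\omega)$ is trivial. Indeed, let $K=\Q(\sqrt{-d})$ and choose a basis $e_i$ of $V_+$ defined over $K$. Then $\omega=\sqrt{-d}\sum h_{ij}e_i\wedge\bar e_j$, where $h$ is a Hermitian matrix whose determinant represents the discriminant. A Weil class is $w=ke+\bar k\bar e$ with $k\in K$. In the proof of Proposition~\ref{stab} we have $f=d^2\det(h)\,\bar e$, so the condition $\alpha\beta=16a^2$ reads $\Nm(k)=16a^2d^2\det(h)$. Thus for a non-trivial discriminant Theorem~\ref{thmunique} has no exceptions.
\end{Remark}

\subsection{Existence of a family}

By Proposition~\ref{stab}, the $n$-th power of an ample class deforms exactly in the families with that polarization. For all other classes, the existence of a family can be read off from $\fg_c$.

\begin{Corollary}
Let $c\in B^n(A)$ not be a multiple of the $n$-th power of an ample class, and let $K$ be the commutant of $\fg_c$ in $\End(H^1(A,\Q))$. Then $c$ deforms in a family of Weil type if and only if one of the following holds.
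\begin{enumerate}
\item $K$ is an imaginary quadratic field and $\dim\fg_c=8n^2-2$.
\item $K$ is an imaginary quadratic field, $\dim\fg_c=4n^2-1$, and $\fg_c$ annihilates an ample class $\omega$.
\item $c$ is a Cayley class and $\Sigma_c$ contains an ample class.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Propositions~\ref{stab} and~\ref{cayley}, it remains to show that (1) and (2) are sufficient. As $I\in\fg_c$, we have $K\subset\End_\Q(A)$. Let $V_\pm$ be the eigenspaces of $K$.

In case (1), $\fg_c$ has codimension two in $\mathfrak{gl}(V_+)\oplus\mathfrak{gl}(V_-)$. In case (2), the adjoint with respect to $\omega$ preserves $\fg_c$, hence also $K$. By the positivity of the Rosati involution it acts on $K$ as complex conjugation. So $\omega\in V_+\otimes V_-$, and $\fg_c$ has codimension one in the copy of $\mathfrak{gl}(V_+)$ that annihilates $\omega$.

A proper subalgebra of $\mathfrak{sl}_{2n}$ has codimension at least $2n-1\geq3$. Hence $\fg_c$ is $\mathfrak{sl}(V_+)\oplus\mathfrak{sl}(V_-)$ in case (1) and $\mathfrak{sl}(V_+)$ in case (2). So $I$ has trace zero on $V_\pm$, which is the condition on the Hodge numbers. In case (1) a compatible ample class $\omega$ exists by \cite[Lemma 5.2]{hcav}. In both cases $\fs_{K,\omega}\subset\fg_c$, and thus $c\in B_{K,\omega}$.
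\end{proof}

\section{An application to algebraic cycles}\label{cycles}

Let $(J,\omega_J)$ be a general principally polarized abelian $n$-fold. Let $\omega_3=\omega_1-\omega_\sigma+\omega_2$ be the pull-back of $\omega_J$ along the difference map, and consider the effective class
\[
s_n:=\sum_{\substack{i+j+k=n\\ i\equiv j\bmod3}}\frac{\omega_1^i\,\omega_2^j\,\omega_3^k}{i!\,j!\,k!}\ \in B^n(J^2).
\]
For $n=2$, when $J$ is the Jacobian of a curve $C$, this is the class of Schoen's surface, the union of $C\times C$ and the diagonal (\cite{Sch}, \cite[Section 6.2]{vG}). For $n=3$ it is the class of the union of $0\times J$, $J\times0$, the diagonal, and a complete intersection of three pull-backs of theta divisors.

Let $\zeta$ be a primitive cube root of unity. The class $z=\omega_1+\omega_2+\omega_3$ has $q(z)=3$, and the isotropic lines in $z^\perp$ are spanned by $\omega_\pm=\zeta^{\pm1}\omega_1+\zeta^{\mp1}\omega_2+\omega_3$. The multinomial theorem gives
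\[
3\,n!\,s_n=z^n+\omega_+^n+\omega_-^n .
\]
So $s_n$ deforms in a family of Weil type with field $\Q(\sqrt{-3})$ and polarization $z$. For every $n\geq3$, Theorem~\ref{thmunique} shows that this family is the whole connected component through $J^2$ of the Hodge locus of $s_n$. Hence any deformation of a cycle with this class, even one over non-algebraic complex tori, must take place within this family. We do not know whether these cycles deform along the whole family when $n\geq3$.

\end{document}
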